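\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}
\title{High and odd Erd\H{o}s--Kac moments and the level of distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky used Selberg's formula to find the asymptotics of the $k$th centered moment of $\omega(n)$, $n\le x$, for $2\le k\le A\log\log x$. We prove that his theorem holds, in its whole range, for every sequence with level of distribution $1$. We also determine exactly what remains of it at each level $\theta<1$: if $k/\log\log x\to(z-1)\log z$, it survives if and only if $z$ is an integer not exceeding $1/(1-\theta)$ and $k$ is not a fixed odd number. For polynomial values and for intervals of length $x^{\varepsilon}$, the moments are Poissonian when $k\to\infty$ and $k=o(\log\log x)$. Using a Type~II estimate from a recent preprint, we obtain the whole range for the shifted primes $p-1$.
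\end{abstract}

\section{Introduction}
Write $\omega(n)$ for the number of distinct primes dividing $n$. Erd\H{o}s and Kac \cite{EK} proved that $\omega(n)$, for $n\le x$, is asymptotically Gaussian with mean and variance $\log\log x$. Convergence of each fixed moment is due to Delange \cite{De} and Halberstam \cite{Ha}, the latter treating polynomial values and shifted primes as well. Granville and Soundararajan \cite{GS} let the order $k$ grow. For $k=o((\log\log x)^{1/3})$ they found the asymptotics of the even moments and bounded the odd ones. Their argument needs only sieve axioms \cite[Prop.~3]{GS}.

For the sequence of all integers, Gorodetsky \cite{Go} went much further. Let $Y$ be a sum of independent $\mathrm{Bernoulli}(1/p)$ variables, one for each $p\le x$, and let $\lambda=\EE Y$. Define $r>0$ and $\Theta$ by
\begin{equation}\label{eq:r}
r(e^r-1)=\frac{k}{\lambda},\qquad \Theta(z)=\frac{e^{-\gamma(z-1)}}{\Gamma(z)}.
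\end{equation}
His main theorem \cite[Thm.~1.1]{Go} consists of the formula
\begin{equation}\label{eq:Go}
\EE_{n\le x}(\omega(n)-\lambda)^k\sim\Theta(e^r)\,\EE(Y-\lambda)^k\qquad(2\le k\le A\log\log x)
\end{equation}
and an equivalent version with a Poisson variable in place of $Y$. Its arithmetic input is Selberg's formula \cite{Se}: for a certain entire function $F$ and bounded complex $z$,
\begin{equation}\label{eq:selberg}
\EE_{n\le x}z^{\omega(n)}=(\log x)^{z-1}\bigl(F(z)+O(1/\log x)\bigr).
\end{equation}
This formula does not follow from sieve axioms. For instance, the integers with $\omega(n)$ even have level of distribution $1$, and they violate it at $z=-1$.

\subsection{Results}
We find exactly how much of \eqref{eq:Go} follows from a given level of distribution. Fix a multiplicative function $g$, supported on squarefree integers, such that for some $\kappa>0$
\begin{equation}\label{eq:g}
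0\le g(p)\le1,\qquad g(p)\ll\frac1p,\qquad\sum_{p\le t}g(p)\log p=\kappa\log t+O(1).
\end{equation}
For each large $x$ let $N=N_x$ be a random integer in $[1,x]$. Call a quantity \emph{negligible} if it is $O_B((\log x)^{-B})$ for every $B$. We say that $N$ has \emph{level} $\theta\in(0,1]$ if, for all fixed $\theta'<\theta$ and $t\ge1$,
\begin{equation}\label{eq:level}
\sum_{d\le x^{\theta'}}\mu^2(d)\,|\PP(d\mid N)-g(d)|\ \text{ is negligible},\qquad \EE t^{\omega(N)}\le(\log x)^{O_t(1)}.
\end{equation}
We call $N$ \emph{regular} if $\kappa=1$ and $\PP(\rad N\le x^{1-\varepsilon})$ is negligible for each $\varepsilon>0$, where $\rad n=\prod_{p\mid n}p$. This condition on $\rad N$ and the second condition in \eqref{eq:level} are automatic when $N$ is uniform on a subset of $[1,x]$ with at least $x/(\log x)^{O(1)}$ elements.

From now on $Y=\sum_{p\le x}X_p$ with independent $X_p\sim\mathrm{Bernoulli}(g(p))$, $\lambda=\sum_{p\le x}g(p)$, and $r$ is given by \eqref{eq:r}. Let $m_k$ be the $k$th centered moment of $\mathrm{Poisson}(\lambda)$, and put
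\[H(z)=\prod_p\bigl(1+(z-1)g(p)\bigr)e^{-(z-1)g(p)}.\]
In this setting Gorodetsky's two formulas read
\begin{equation}\label{eq:main}
\EE(\omega(N)-\lambda)^k\sim\Theta(e^r)\,\EE(Y-\lambda)^k\sim\Theta(e^r)H(e^r)\,m_k\qquad(x\to\infty).
\end{equation}

\begin{thm}\label{thm:one}
Fix $A>0$. If $\kappa=1$ and $N$ has level $1$, then \eqref{eq:main} holds uniformly for $2\le k\le A\log\log x$. This range is optimal: whenever $k/\log\log x\to\infty$, \eqref{eq:main} fails for some regular $N$ of level $1$.
\end{thm}

Taking $N$ uniform on $[1,x]$ recovers \eqref{eq:Go}, now without the zeta function. The theorem also applies to the integers with even binary digit sum, which have level $1$ by work of Spiegelhofer \cite{Sp}. Below level $1$, the formula survives at only finitely many values of $k/\log\log x$.

\begin{thm}\label{thm:theta}
Fix $0<\theta<1$. Let $k=k(x)\ge2$ be constant or tend to infinity, and suppose that
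\[\frac{k}{\log\log x}\to(z_0-1)\log z_0,\qquad 1\le z_0<\infty.\]
Then \eqref{eq:main} holds for every regular $N$ of level $\theta$ if and only if
\[z_0\text{ is an integer},\qquad z_0\le\frac1{1-\theta},\qquad\text{and $k$ is not an odd constant}.\]
A single regular $N$ of level $\theta$, uniform on a set of density $1/2$, violates \eqref{eq:main} in all the other cases. It satisfies $\EE\omega(N)=\lambda+o(1)$, so the failure is not caused by the centering.
\end{thm}

The case $z_0=1$ has a quantitative form, valid for every $\kappa$.

\begin{thm}\label{thm:pos}
Fix $A>0$ and let $N$ have positive level. For large $x$ and $2\le k\le A\lambda$,
\[\EE(\omega(N)-\lambda)^k=m_k\bigg(1+O\bigg(\sqrt{\frac k\lambda}+\frac{\one_{2\nmid k}}{k}\bigg)\bigg).\]
Throughout this range the left-hand side is $\asymp m_k$, provided $k$ is even or exceeds a suitable constant.
\end{thm}

This covers the integers in $(x-x^\varepsilon,x]$. It also covers the values of any fixed nonconstant integer polynomial with positive leading coefficient, $\kappa$ being the number of its distinct irreducible factors. We do not settle whether \eqref{eq:main} holds in its whole range for $n^2+1$, say. By Theorem~\ref{thm:theta}, that would need more than the level $1/2$. For shifted primes such extra information has recently become available.

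\begin{thm}\label{thm:primes}
Fix $A>0$. Let $N=p-1$, where $p$ is a uniformly chosen prime up to $x$, and let $g=\mu^2/\varphi$. Then \eqref{eq:main} holds uniformly for $2\le k\le A\log\log x$.
\end{thm}

Theorem~\ref{thm:primes} relies on a Type~II estimate from the preprint \cite{OAI}, which we quote without proof as Lemma~\ref{lem:typeII}. Theorems~\ref{thm:one}--\ref{thm:pos} are independent of it.

\subsection{Remark on related work}
Bharadwaj and Rodgers \cite{BR} showed that level $1$ forces the Poisson--Dirichlet law for the large prime factors. That law concerns typical elements, whereas moments of order $k\asymp\log\log x$ are carried by a set of density zero. Our counterexample is in the spirit of Ford's \cite{Fo}, which shows that Bombieri's asymptotic sieve fails at each level below $1$. Alladi \cite{Al} obtained fixed moments by estimating a generating function with the sieve. The positive cases $z_0\ge2$ of Theorem~\ref{thm:theta} come from the classical hyperbola method for the divisor functions $\tau_j$.

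Since the appearance of \cite{OAI}, the mean of $\tau_j(p+h)$ has been found in \cite{HLWW}, and results of Sath\'e--Selberg type for shifted primes appear in \cite{TC}. We therefore claim no novelty for mean values of multiplicative functions at shifted primes. We derive the uniform version that the moments, in particular the odd ones, require.

\subsection*{Structure of paper}
Section~\ref{sec:full} contains our estimates for $\EE z^{\omega(N)}$ and the deduction of the theorems. Section~\ref{sec:lemmas} states two lemmas and obtains the general estimates from them. The lemmas, and the passage from generating functions to moments, are proved in \S\ref{sec:proofs}. Shifted primes are treated in \S\ref{sec:primes}, and the counterexample is built in \S\ref{sec:example}.

Implied constants may depend on the family $(N_x)$ and on $A$. Limits may be taken along any sequence $x\to\infty$. We write $v(n)=\log n/\log x$, and $\omega_{<y}$, $\omega_{\ge y}$ count prime factors in the indicated ranges.

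\section{Full results}\label{sec:full}
The first proposition is our substitute for \eqref{eq:selberg}. Its error term involves $|z|$ rather than $\Re z$, so it is compatible with the parity obstruction.

\begin{proposition}\label{prop:basic}
Let $N$ have positive level and fix $A>1$. For complex $z$ with $1/A\le|z|\le A$,
\begin{equation}\label{eq:basic}
\EE z^{\omega(N)}=e^{\lambda(z-1)}+O\bigl(|z-1|e^{\lambda(|z|-1)}\bigr).
\end{equation}
If also $z>0$, then $\cR(z):=e^{-\lambda(z-1)}\EE z^{\omega(N)}\asymp1$.
\end{proposition}

In the next four propositions $z$ is real and may depend on $x$.

\begin{proposition}\label{prop:one}
If $\kappa=1$ and $N$ has level $1$, then
\begin{align}
\cR(z)&\to\Theta(z_0)H(z_0)&&\text{whenever }z\to z_0>1,\label{eq:far}\\
\cR(z)&=1+o(z-1)&&\text{whenever }z\to1^+.\label{eq:near}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:int}
Let $j\ge2$ be an integer. If $N$ is regular of level $1-1/j$, then \eqref{eq:far} holds for $z_0=j$.
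\end{proposition}

\begin{proposition}\label{prop:primes}
Both \eqref{eq:far} and \eqref{eq:near} hold for $N=p-1$.
\end{proposition}

\begin{proposition}\label{prop:example}
Fix $0<\theta<1$ and let $J=\lfloor1/(1-\theta)\rfloor+1$. There are sets $\mathcal A_x\subset[1,x]$ of size $\sim x/2$ whose uniform element $N$ has level $\theta$, with $g(p)=1/p$, and has the following properties. If $z\to z_0>1$ then
\[\cR(z)\to\Theta(z_0)H(z_0)\bigl(1+C(z_0)\,z_0(z_0-1)\cdots(z_0-J+1)\bigr),\qquad C(z_0)>0.\]
For fixed odd $k$ we have $\EE(\omega(N)-\lambda)^k=m_k+(C_k+o(1))\lambda^{(k-1)/2}$, where $C_1=0$ and $C_k\ne0$ for $k\ge3$.
\end{proposition}

The last proposition converts such estimates into moments.

\begin{proposition}\label{prop:transfer}
Let $S=S_x$ be integer-valued random variables satisfying \eqref{eq:basic}, with $S$ in place of $\omega(N)$, for every $A$. Put $\cR(z)=e^{-\lambda(z-1)}\EE z^S$.
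\begin{enumerate}
\item[(a)] For $2\le k\le A\lambda$ we have $\EE(S-\lambda)^k=m_k(1+O(r+\one_{2\nmid k}/k))$. If $\cR\asymp1$ on compact subsets of $(0,\infty)$, then for large $x$ this moment is $\asymp m_k$ when $k$ is even or large enough.
\item[(b)] If $e^r\to z_0>1$, and $\cR(z)\to C$ whenever $z\to z_0$ through real values, then $\EE(S-\lambda)^k=(C+o(1))m_k$.
\item[(c)] If \eqref{eq:near} holds, then $\EE(S-\lambda)^k=m_k+o(\lambda^{(k-1)/2})$ for each fixed $k\ge1$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of theorems}
\subsubsection{Proof of Theorem~\ref{thm:pos}}
Combine Propositions~\ref{prop:basic} and \ref{prop:transfer}(a), noting that $r\asymp\sqrt{k/\lambda}$.

\subsubsection{Proof of Theorems~\ref{thm:one} and \ref{thm:primes}}
Passing to a subsequence, assume that $e^r\to z_0$ and that $k$ is constant or tends to infinity. We use part (b) of Proposition~\ref{prop:transfer} if $z_0>1$, and part (a) if $z_0=1$ and $k\to\infty$. If $k$ is constant, then $m_k\asymp\lambda^{\lfloor k/2\rfloor}$ and we use part (c).

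For $S=Y$, the function $\cR(z)$ is a partial product of $H(z)$. It converges locally uniformly and is $1+O(|z-1|^2)$ on bounded sets. Hence the second relation in \eqref{eq:main} always holds. For $S=\omega(N)$ the hypotheses come from Proposition~\ref{prop:basic} together with Proposition~\ref{prop:one} or \ref{prop:primes}; recall that $p-1$ has level $1/2$ by the Bombieri--Vinogradov theorem. This proves \eqref{eq:main}.

Now let $k/\log\log x\to\infty$ and $g(p)=1/p$. For fixed $\xi\ge1$, the Sath\'e--Selberg theorem \cite{Se} shows that the proportion of $n\le x$ with $\omega(n)\ge4\xi\lambda$ is at least $e^{-O_\xi(\lambda)}$. So we may let $\xi\to\infty$ slowly enough that this proportion is at least $e^{-k}$. The $k$th moment over all $n\le x$ is then at least $(3\xi\lambda/e)^k-\lambda^k$. Over the $n\le x$ with $\omega(n)\le\xi\lambda$ it is at most $(\xi\lambda)^k$. By \eqref{eq:selberg} the latter set omits a negligible proportion of the integers, so it has level $1$, by Cauchy--Schwarz and the mean square of $\tau$. The two sets cannot both satisfy \eqref{eq:main}.

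\subsubsection{Proof of Theorem~\ref{thm:theta}}
Here $e^r\to z_0$. Sufficiency follows from Theorem~\ref{thm:pos} when $z_0=1$, and from Propositions~\ref{prop:int} and \ref{prop:transfer}(b) when $z_0\ge2$. In the remaining cases either $k$ is an odd constant or $z_0\notin\{1,\dots,J-1\}$. Then the sets of Proposition~\ref{prop:example} violate \eqref{eq:main}, directly in the first case and by Proposition~\ref{prop:transfer}(b) in the second.

\section{Generating function lemmas}\label{sec:lemmas}
Let $\mathcal F_A$ be the set of functions $f(n)=\prod_{p\mid n}f(p)$ with complex $f(p)$ satisfying $1/A\le|f(p)|\le A$. Put
\[f_{d,y}(n)=\prod_{p\mid n,\ p<y,\ p\nmid d}f(p),\qquad\Pi_{d,y}(f)=\prod_{p<y,\ p\nmid d}\bigl(1+(f(p)-1)g(p)\bigr).\]
The first lemma is a weighted form of the Kubilius model.

\begin{lem}\label{lem:sieve}
Let $N$ have level $\theta$. Fix $A>1$ and $0<\theta'<\theta$, and let $c=(\theta-\theta')/4$. For $f\in\mathcal F_A$, $2\le y\le x^c$ and squarefree $d\le x^{\theta'}$,
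\[\EE\bigl[\one_{d\mid N}f_{d,y}(N)\bigr]=g(d)\Pi_{d,y}(f)+O\bigl(e^{-c/v(y)}g(d)\Pi_{d,y}(|f|)+R_d\bigr).\]
Here $R_d\ge0$ does not depend on $f$ or $y$, and $\sum_{d\le x^{\theta'}}\mu^2(d)t^{\omega(d)}R_d$ is negligible for each fixed $t\ge1$.
\end{lem}

Take $d=1$ and $y=x^{1/u}$ with $u$ a large constant. Since $\omega_{\ge y}(N)\le u$, we get
\begin{equation}\label{eq:shiu}
\EE f(N)\asymp\exp\Big(\sum_{p\le x}(f(p)-1)g(p)\Big)\qquad\text{uniformly for positive }f\in\mathcal F_A.
\end{equation}

\begin{lem}\label{lem:laplace}
Let $\kappa=1$ and fix $m\ge1$. Let $h=h_x\ge0$ be multiplicative and supported on squarefree integers, with $h(p)=\alpha_xg(p)+O(p^{-2})$ and $\alpha_x\to\alpha>0$. Then the measures
\[\prod_{p\le x}(1+mh(p))^{-1}\sum_{d_1,\dots,d_m}h(d_1\cdots d_m)\,\delta_{(v(d_1),\dots,v(d_m))}\]
converge vaguely on $[0,\infty)^m$ to $\prod_{i\le m}\bigl(e^{-\gamma\alpha}v_i^{\alpha-1}\diff v_i/\Gamma(\alpha)\bigr)$.
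\end{lem}

\subsection{Proof of Proposition~\ref{prop:basic}}
The last assertion is a case of \eqref{eq:shiu}. For the first, use the telescoping identity
\[z^{\omega_{<y}(N)}=1+(z-1)\sum_{p<y}\one_{p\mid N}\,z^{\omega_{<p}(N)}.\]
Apply Lemma~\ref{lem:sieve} to each term, with $\theta'=\theta/2$, $f=z^\omega$, and both $d$ and the cutoff equal to $p$. The main terms telescope in the same way. We have $\Pi_{p,p}(|f|)\ll v(p)^{-O(1)}e^{\lambda(|z|-1)}$, so the error in the term $p$ is $\ll g(p)v(p)e^{\lambda(|z|-1)}+R_p$. Thus, for $y=x^{1/u}$ with fixed $u\ge8/\theta$ and for large $x$,
\begin{equation}\label{eq:small}
\EE z^{\omega_{<y}(N)}=\prod_{p<y}\bigl(1+(z-1)g(p)\bigr)+O\bigl(u^{-1}|z-1|e^{\lambda(|z|-1)}\bigr),
\end{equation}
with a constant independent of $u$. Take $u=8/\theta$. The product is $e^{\lambda(z-1)}(1+O(|z-1|))$, and $z^{\omega(N)}-z^{\omega_{<y}(N)}\ll|z-1||z|^{\omega(N)}$. Now \eqref{eq:basic} follows from \eqref{eq:shiu}.

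\subsection{Proof of Proposition~\ref{prop:one}}
Let $z\to z_0>1$, fix $0<\varepsilon<1/2$, and expand $z^{\omega(N)}=\sum_{d\mid\rad N}(z-1)^{\omega(d)}$. By \eqref{eq:weighted} below and Lemma~\ref{lem:laplace} with $m=1$ and $h=(z-1)^\omega g$, the terms $d\le x^{1-\varepsilon}$ have expectation
\[\bigl(\Theta(z_0)(1-\varepsilon)^{z_0-1}+o(1)\bigr)\EE z^Y.\]
A divisor $d>x^{1-\varepsilon}$ contains every prime factor of $N$ exceeding $x^\varepsilon$. The remaining terms therefore add up to at most $f(N)$, where $f(p)=z$ for $p\le x^\varepsilon$ and $f(p)=z-1$ otherwise. By \eqref{eq:shiu}, $\EE f(N)\ll\varepsilon\,\EE z^Y$. Letting $\varepsilon\to0$ gives \eqref{eq:far}.

Next let $z\to1^+$ and $y=x^{1/u}$, with $u$ large and fixed. The product in \eqref{eq:small} equals $e^{\lambda(z-1)}(1-(z-1)\log u+o(z-1))$, and $z^{\omega_{\ge y}}=1+(z-1)\omega_{\ge y}+O_u((z-1)^2)$. So for any $N$ of positive level with $\kappa=1$,
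\begin{equation}\label{eq:Tu}
\frac{\cR(z)-1}{z-1}=T_u-\log u+O(1/u)+o(1),\qquad T_u:=e^{-\lambda(z-1)}\EE\bigl[\omega_{\ge y}(N)z^{\omega_{<y}(N)}\bigr].
\end{equation}
At level $1$, with $u\ge4/\varepsilon$, Lemma~\ref{lem:sieve} shows that the primes $y\le p\le x^{1-\varepsilon}$ contribute
\[\bigl(1+O_\varepsilon(e^{-\varepsilon u/4})\bigr)\log((1-\varepsilon)u)+o(1)\]
to $T_u$. If $N$ has a prime factor above $x^{1-\varepsilon}$, it has no other above $x^\varepsilon$. Then $z^{\omega_{<y}(N)}\le2f(N)$, where $f(p)=z$ for $p\le x^\varepsilon$ and $f(p)=1/2$ otherwise. By \eqref{eq:shiu} these primes contribute $O(\varepsilon^{1/2})$. Letting $x\to\infty$, $u\to\infty$ and $\varepsilon\to0$, in this order, gives \eqref{eq:near}.

\subsection{Proof of Proposition~\ref{prop:int}}
Put $w=z/j$, so that $w\to1$. Consider the symmetric measure on $[0,1]^j$ given by
\[\nu_x=\frac1{\EE z^Y}\,\EE\Big[w^{\omega(N)}\sum_{d_1\cdots d_j=\rad N}\delta_{(v(d_1),\dots,v(d_j))}\Big].\]
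Its mass is $\EE z^{\omega(N)}/\EE z^Y\ll1$. It suffices to show that every subsequential weak limit $\nu$ has mass $\Theta(j)$. By regularity, \eqref{eq:level} and Cauchy--Schwarz, $\nu$ is supported on the simplex $v_1+\dots+v_j=1$.

Fix $\theta'<1-1/j$ and apply Lemma~\ref{lem:sieve} with $f=w^\omega$ and $y=x^{1/u}$. Since $w\to1$, the primes $p\ge y$ change both sides by a factor $1+o(1)$. So for squarefree $d\le x^{\theta'}$,
\[\EE\bigl[\one_{d\mid N}w^{\omega(N)}\bigr]=\bigl(1+O(e^{-cu})+o(1)\bigr)h(d)\,\EE w^Y+O(2^{\omega(d)}R_d),\qquad h(p):=\frac{wg(p)}{1+(w-1)g(p)}.\]
Also $\EE z^Y/\EE w^Y=\prod_{p\le x}(1+(j-1)h(p))$. Take $d=d_1\cdots d_{j-1}$, sum against a continuous function of $(v(d_1),\dots,v(d_{j-1}))$ supported where $v(d)\le\theta'$, apply Lemma~\ref{lem:laplace} with $m=j-1$ and $\alpha=1$, and let $u\to\infty$. This shows that
\[\nu=e^{-\gamma(j-1)}\diff v_1\cdots\diff v_{j-1}\]
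on the part of the simplex where $v_j>1/j$. By symmetry the same holds everywhere except at the center $(1/j,\dots,1/j)$. The displayed measure has mass $e^{-\gamma(j-1)}/(j-1)!=\Theta(j)$, so it remains to exclude an atom at the center.

A uniformly random factorization $\rad N=d_1\cdots d_j$ puts each prime into $d_1$ independently with probability $1/j$. Suppose that $N$ has at least $\ell$ prime factors above $x^{2\varepsilon}$. Select $\ell$ of them and condition on the placement of all other primes. The subsets of the selected primes whose placement in $d_1$ gives $|v(d_1)-1/j|<\varepsilon$ form an antichain. By the LYM inequality, its probability is at most the largest atom of $\mathrm{Binomial}(\ell,1/j)$, which is $O(\ell^{-1/2})$.

For all other $N$ we have $z^{\omega(N)}\le2^\ell f(N)$, where $f(p)=z$ for $p\le x^{2\varepsilon}$ and $f(p)=z/2$ otherwise. By \eqref{eq:shiu},
\[\nu\{|v_1-1/j|<\varepsilon\}\ll\ell^{-1/2}+2^\ell\varepsilon^{1/2}.\]
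Let $\varepsilon\to0$ and then $\ell\to\infty$.

\section{Proofs of the lemmas and of Proposition~\ref{prop:transfer}}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:sieve}}
Put $\Delta_q=\mu^2(q)|\PP(q\mid N)-g(q)|$. For fixed $t$ we have
\[\sum_{q\le x}t^{2\omega(q)}\Delta_q\le\EE(1+t^2)^{\omega(N)}+\prod_{p\le x}(1+t^2g(p))\le(\log x)^{O(1)}.\]
By Cauchy--Schwarz and \eqref{eq:level},
\begin{equation}\label{eq:weighted}
\sum_{q\le x^{\theta''}}t^{\omega(q)}\Delta_q\ \text{ is negligible for every fixed }\theta''<\theta.
\end{equation}
Let $D=x^c$. For squarefree $q$ and $2\le w\le D$, the fundamental lemma \cite[Lemma~6.3]{IK} gives
\begin{multline}\label{eq:FL}
\PP(q\mid N,\text{ and }p\nmid N\text{ for all }p<w\text{ with }p\nmid q)\\
=\bigl(1+O(e^{-c/v(w)})\bigr)g(q)\prod_{p<w,\ p\nmid q}(1-g(p))+O\Big(\sum_{b\le D}\Delta_{qb}\Big).
\end{multline}
Here the finitely many primes with $g(p)>1/2$ are removed by exact inclusion--exclusion, and the sieve weights are applied to the others.

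Let $M$ be the product of the primes $p<y$ with $p\mid N$ and $p\nmid d$. Let $Z_w=\prod_{p<w,\,p\nmid d}p^{X_p}$. We must compare $\EE[\one_{d\mid N}f(M)]$ with $g(d)\EE f(Z_y)$. Given $K\ge1$, put
\[R_d(K)=\EE\bigl[\one_{d\mid N}A^{\omega(N)}\one_{\omega(N)>K\log\log x}\bigr]+A^{K\log\log x}\sum_{a\le D^2}\sum_{b\le D}A^{\omega(a)}\Delta_{dab}.\]
No implied constant in the comparison will depend on $K$. By \eqref{eq:FL} with $q=da$ and $w=y$, the contributions of the values $a\le D$ to the two expectations differ by $O(e^{-c/v(y)}g(d)\Pi_{d,y}(|f|)+R_d(K))$.

For any constant $C$ and $2\le w\le y$, Rankin's trick with exponent $\sigma=C/\log w$ gives
\begin{equation}\label{eq:rankin}
\EE\bigl[|f(Z_w)|\one_{Z_w>D/w}\bigr]\ll_Ce^{-Cc/v(w)}\Pi_{d,w}(|f|)\ll e^{-Cc/v(w)}v(w)^{-O(1)}\Pi_{d,y}(|f|),
\end{equation}
because $\sum_{p<w}g(p)(p^\sigma-1)\ll_C1$. With $w=y$ this disposes of $Z_y>D$.

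For $M>D$ we use the splitting of Erd\H{o}s \cite{Er} and Shiu \cite{Sh}. The event $\omega(N)>K\log\log x$ is covered by $R_d(K)$. Otherwise, multiply the prime factors of $M$ in increasing order until the product $a$ first exceeds $D$, and let $\ell$ be the last prime used. Then $a\le D^2$ and
\[|f(M)|\le|f(a)|A^{\min\{1/v(\ell),\,K\log\log x\}}.\]
Apply \eqref{eq:FL} with $q=da$ and $w=\ell$, and sum over $a$. The remainders total $O(R_d(K))$. By \eqref{eq:rankin} with $C$ large, the main terms total
\[\ll g(d)\sum_{\ell<y}g(\ell)A^{1/v(\ell)}\EE\bigl[|f(Z_\ell)|\one_{Z_\ell>D/\ell}\bigr]\ll g(d)\Pi_{d,y}(|f|)\,e^{-1/v(y)}\sum_{\ell<y}g(\ell)v(\ell),\]
where $\ell$ runs over primes. The last sum is $O(1)$.

We may thus take $R_d=\inf_KR_d(K)$. Since $\theta'+3c<\theta$, \eqref{eq:weighted} shows that for each fixed $K$, up to a negligible term,
\[\sum_{d\le x^{\theta'}}\mu^2(d)t^{\omega(d)}R_d\le(\log x)^{-K}\EE\bigl(eA(1+t)\bigr)^{\omega(N)}\le(\log x)^{O_{A,t}(1)-K}.\]
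As $K$ is arbitrary, the lemma follows.

\subsection{Proof of Lemma~\ref{lem:laplace}}
The Laplace transform at $(s_1,\dots,s_m)\in(0,\infty)^m$ is
\[\prod_p\Big(1+h(p)\sum_ie^{-s_iv(p)}\Big)\prod_{p\le x}(1+mh(p))^{-1}.\]
Its logarithm is $\alpha_x\sum_i\sum_pg(p)(e^{-s_iv(p)}-\one_{p\le x})+o(1)$, since the discrepancy at each $p$ is $O(p^{-2})$ and tends to $0$. By \eqref{eq:g} and partial summation, the sum over $p$ tends to
\[\int_0^\infty(e^{-s_iv}-\one_{v\le1})\frac{\diff v}{v}=-\gamma-\log s_i.\]
So the transform tends to $\prod_i(e^\gamma s_i)^{-\alpha}$, and we apply the continuity theorem for Laplace transforms.

\subsection{Proof of Proposition~\ref{prop:transfer}}
Let $M(w)=\EE e^{w(S-\lambda)}$ and $P(w)=\exp(\lambda(e^w-w-1))$. The hypothesis says that, for bounded $w$,
\begin{equation}\label{eq:MP}
M(w)-P(w)\ll|w|P(\Re w).
\end{equation}
As in \cite{Go}, we use Cauchy's formula on $|w|=r$. We have $\lambda r^2\asymp k$, and the power series of $\log P$ shows that
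\begin{equation}\label{eq:decay}
P(r\cos\phi)\le P(r)\exp\Big(-\frac{\lambda r^2}2\sin^2\phi-\frac{\lambda r^3}6(1-\cos^3\phi)\Big).
\end{equation}
Put $Q=k!\,r^{-k}P(r)/\sqrt k\asymp(k/er)^kP(r)$. Cauchy's formula now gives
\begin{equation}\label{eq:cauchy}
m_k\ll Q,\qquad\EE(S-\lambda)^k-m_k\ll rQ.
\end{equation}

Let $\delta_k=1$ for even $k$ and $\delta_k=\min\{1,kr\}$ for odd $k$. We claim that $m_k\gg\delta_kQ$. Take independent $U_j\sim\mathrm{Poisson}(\lambda r^j/j!)$ for $j\ge2$, and let $T=\sum_{j\ge3}jU_j$. Then $\EE\zeta^{2U_2+T}=P(r\zeta)/P(r)$, so
\[m_k=Q\sqrt k\,\PP(2U_2+T=k).\]
Moreover $\EE(2U_2+T)=k$, $\EE U_2\asymp k$, $\operatorname{Var}T\ll kr$ and $\EE(-1)^T=e^{-2\lambda(\sinh r-r)}$. Hence $T\equiv k\pmod2$ with probability $\gg\delta_k$, while $\PP(|T-\EE T|>B\sqrt k)\ll r/B^2\ll\delta_k/B^2$. Fix $B$ large. With probability $\gg\delta_k$, the number $(k-T)/2$ is an integer within $B\sqrt k$ of $\EE U_2$. For large $k$, the variable $U_2$ takes each such value with probability $\gg k^{-1/2}$, and the claim follows. For bounded $k$ it follows by considering only $T=0$ or $T=3$.

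\emph{Part (a).} The first assertion follows from the claim and \eqref{eq:cauchy}. It implies the second when $r$ is small, so suppose $r\gg1$; only the lower bound remains. Tilt the law of $S$ by $e^{rS}$. Since $M\asymp P$ on bounded real intervals and $(\log P)'(r)=k/r$, the tilted means of $\exp(\pm(S-\lambda-k/r)/\sqrt\lambda)$ are bounded. So $S-\lambda=k/r+O(\sqrt\lambda)$ with tilted probability at least $1/2$. On this event $(S-\lambda)^k\gg(k/er)^ke^{r(S-\lambda)}$. Thus $S>\lambda$ contributes $\gg Q$ to the moment. The contribution of $S<\lambda$ is at most $(k/er)^kM(-r)=o(Q)$ in absolute value.

\emph{Part (b).} The entire functions $s\mapsto(M/P)(r+s/\sqrt\lambda)$ are locally bounded, by \eqref{eq:MP} and the identity
\[P(\Re w)/|P(w)|=\exp\bigl(\lambda e^{\Re w}(1-\cos\Im w)\bigr).\]
They tend to $C$ for real $s$, and hence locally uniformly by Vitali's theorem. Apply Cauchy's formula to $M-CP$. For fixed $B$, the arc $|\phi|\le B/\sqrt k$ contributes $o(Q)$. Since $\lambda r^3\to\infty$, \eqref{eq:decay} shows that the rest of the circle contributes $O(Q/B)+o(Q)$. Let $B\to\infty$ and use $m_k\gg Q$.

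\emph{Part (c).} The entire functions $s\mapsto\sqrt\lambda\,(M-P)(s/\sqrt\lambda)$ are locally bounded by \eqref{eq:MP}, and tend to $0$ for $s>0$ by \eqref{eq:near}. By Vitali's theorem their $k$th derivatives at $0$ tend to $0$, which is the assertion.

\section{Shifted primes}\label{sec:primes}
Put $L=\log x$, $W=\exp(L^{0.24})$ and $V=\prod_{p\le W}(1-1/p)$. An integer is \emph{rough} if it has no prime factor up to $W$. An \emph{array} of length $K$ is a choice of fixed numbers $0.1<a_1<\dots<a_K<0.2$. Its $i$th band is the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$, and its weight is
\[\cW(n)=\prod_{i\le K}\omega_i(n)2^{-\omega_i(n)}\in[0,1],\]
where $\omega_i$ counts prime factors in the $i$th band. The following is the one-sided marked Type~II estimate of \cite[\S3]{OAI}, with $q=1/2$ and $v=0$ there, and with a normalizing factor $\asymp_K1$ removed.

\begin{lem}[\cite{OAI}]\label{lem:typeII}
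Fix $\delta,C,B>0$. If $K$ is large enough in terms of these, then the following holds for every array of length $K$. Let $D_1,D_2\ge x^\delta$ with $D_1D_2\asymp x$, and let $I\subset[D_1,2D_1]$ be an interval. Let $\beta$ be supported on rough integers in $[D_2,2D_2]$, with $|\beta|\le L^C$. Let $|\Phi|\le1$, with $\Phi(pn)=\Phi(n)$ for every $p$ in the bands. Then
\[\sum_{m\in I}\sum_n\Big(\one_{m\ \mathrm{prime}}-\frac{\one_{m\ \mathrm{rough}}}{V\log m}\Big)\beta(n)\,\Phi(mn-1)\cW(mn-1)\ll xL^{-B}.\]
The implied constant may depend on all the fixed parameters, including the array.
\end{lem}

Let $N'=n-1$, where $n$ is a uniformly chosen rough integer in $[3,x]$. For $d\le x^{1-\varepsilon}$, the fundamental lemma shows that the number of such $n\equiv1\pmod d$ is $xV/\varphi(d)$, with negligible relative error. So $N'$ has level $1$ with $g=\mu^2/\varphi$.

\begin{lem}\label{lem:compare}
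Fix $u,A\ge1$ and let $y=x^{1/u}$. Let $f=z_1^{\omega_{<y}}z_2^{\omega_{\ge y}}$, where $z_1,z_2\in[1,A]$ may depend on $x$. Then
\[\EE_{p\le x}f(p-1)=\EE f(N')+o(\Pi),\qquad\Pi:=\exp\sum_{p\le x}\frac{f(p)-1}{p}.\]
\end{lem}

\subsection{Proof of Proposition~\ref{prop:primes}}
Proposition~\ref{prop:one} applies to $N'$, and Lemma~\ref{lem:compare} with $z_1=z_2=z$ transfers \eqref{eq:far} to $p-1$. Now let $u$ be a large integer. As $0\le\omega_{\ge y}\le u$, the Vandermonde determinant shows that $\omega_{\ge y}$ is a fixed linear combination of the functions $z_2^{\omega_{\ge y}}$ with $z_2=1,\dots,u+1$. So the quantities $T_u$ in \eqref{eq:Tu} for $p-1$ and for $N'$ differ by $o(1)$. Letting $u\to\infty$ transfers \eqref{eq:near}.

\subsection{Proof of Lemma~\ref{lem:compare}}
As in \cite{OAI}, we replace prime factors of composite numbers by rough numbers, and remove $\cW$ by averaging over arrays. An algebraic identity in Step~3 takes the place of the second correlation estimate used there. Put
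\[\rho=\frac{\one_{\mathrm{rough}}}V,\qquad\Lambda'=\Lambda\one_{\mathrm{rough}},\qquad h_1\star h_2=\frac{h_1*h_2}L,\qquad\av h=\frac1{x\Pi}\sum_{3\le n\le x}h(n)f(n-1).\]
All summands below are at most $(L\tau(n)\tau(n-1))^{O(1)}$. So by Cauchy--Schwarz any set of $O(xL^{-C})$ values of $n$ may be ignored, once $C$ is large.

\emph{Step 1: upper bounds.} Let $F_1,F_2\ge0$ satisfy $F_i(mn)\le\tau(m)^{O(1)}F_i(n)$ for $(m,n)=1$, and let $F_1(n)$ depend only on $\rad n$. The theorem of Nair and Tenenbaum \cite[Thm.~1]{NT}, for the polynomials $m$ and $2m+1$, gives
\begin{equation}\label{eq:NT}
\sum_{3\le n\le X,\ 2\nmid n}F_1(n-1)F_2(n)\ll\frac X{(\log X)^2}\sum_{m\le X}\frac{F_1(m)}m\sum_{m\le X}\frac{F_2(m)}m.
\end{equation}
Let $\chi_{a,b}$ be the indicator of the rough integers with all prime factors in $(a,b]$, and fix $0<\delta\le1$. On $[1,x^\delta]$ we have $\rho\le V^{-1}\chi_{W,x^\delta}$ and $\Lambda'\le\sum_TT\chi_{e^{T/2},e^T}$, where $T=\delta L,\delta L/2,\dots$. Both majorants $\tilde h$ are positive combinations of multiplicative functions and satisfy $\sum_m\tilde h(m)/m\ll\delta L$. Also $\sum_{m\le x}f(m)/m\ll L\Pi$. Hence, for fixed $j\ge1$ and $h_i\in\{\rho,\Lambda'\}$, \eqref{eq:NT} gives
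\begin{equation}\label{eq:upper}
\av{h_1\star\dots\star h_j}\ll1.
\end{equation}
The bound improves to $O(\delta)$ if one factor is restricted to $[1,x^\delta]$, or if the product is restricted to $[1,\delta x]$. Passing to a subsequence, assume $\av\rho\to\varrho$.

\emph{Step 2: replacing $\Lambda'$ by $\rho$.} Fix $j\ge2$ and integers $k_i\ge0$, and let $\beta=h_2v^{k_2}\star\dots\star h_jv^{k_j}$. We claim that
\begin{equation}\label{eq:swap}
\av{(\Lambda'-\rho)v^{k_1}\star\beta}=o(1).
\end{equation}
By Step 1, at a cost of $O(\delta)$ we may restrict the two convolution variables to $m,n>x^\delta$ and $mn>\delta x$. Call the resulting function $h$.

Given an array, let $\Phi(n)$ be the product of $f(p)$ over the primes $p\mid n$ outside its bands. Put $U=\Phi\cW/f$, which lies in $[0,1]$ and depends only on which primes of the bands divide its argument. In $\sum_{n\le x}h(n)(\Phi\cW)(n-1)$ we discard proper prime powers from $\Lambda'(m)$ and truncate $\Phi$ and $\beta$ at height $L^C$. We split $m$ into intervals $(D_1,D_1(1+L^{-C})]$. On each we replace $m$ by $D_1$ in the factor $v(m)^{k_1}\log m$ and in the condition $\delta x<mn\le x$. If $C$ is large, independently of $K$, the total error is $o(x)$. We are left with $O_\delta(L^{C+1})$ sums as in Lemma~\ref{lem:typeII}, each multiplied by $O(L^C)$. Taking $B=2C+2$, we find a $K$ such that every array of length $K$ satisfies
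\begin{equation}\label{eq:marked}
\av{h(n)U(n-1)}=o(1).
\end{equation}

Take $M$ such arrays with all exponents distinct, and let $U_1,\dots,U_M$ be the corresponding functions. Consider the probability measure proportional to $f(m)/m$ on the integers with no prime factor above $x$. Under it the $U_i$ are independent. Their means $c_i$ are $\gg_K1$, because $\sum1/p$ over a band tends to $\log2$. Put $\Sigma=\sum_i(U_i-c_i)$ and $F_1=f\cdot(1+|\Sigma|)$. Then $\sum_{m\le x}F_1(m)/m\ll L\Pi\sqrt M$. One new prime factor changes $\Sigma$ by at most $1$, so \eqref{eq:NT} applies to $F_1$ uniformly in $M$. Repeating Step 1 gives $\av{|h(n)\Sigma(n-1)|}\ll\sqrt M$. With \eqref{eq:marked} this yields $\av h\ll_KM^{-1/2}+o(1)$. Letting $M\to\infty$ and then $\delta\to0$ proves \eqref{eq:swap}.

\emph{Step 3: composite numbers.} Let $I(k_1,\dots,k_j)=\av{\rho v^{k_1}\star\dots\star\rho v^{k_j}}$. The identity $\log=\Lambda*1$ gives $\rho v=\Lambda'\star\rho$, and hence $\rho v^{k+1}=\sum_{i=0}^k\binom ki\Lambda'v^i\star\rho v^{k-i}$. By \eqref{eq:swap}, for every $j\ge1$,
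\[I(k+1,k_2,\dots,k_j)=\sum_{i=0}^k\binom kiI(i,k-i,k_2,\dots,k_j)+o(1).\]
Induction on $\sum k_i$ gives $I(k_1,\dots,k_j)=k_1!\cdots k_j!\av{\rho^{\star b}}+o(1)$, where $b=j+\sum k_i$. The case $j=1$ shows that $(b-1)!\av{\rho^{\star b}}=\av{\rho v^{b-1}}+o(1)\to\varrho$. Using \eqref{eq:swap} again, we get for $j\ge2$
\[\av{\Lambda'v^{k_1}\star\dots\star\Lambda'v^{k_j}}\to\varrho\,\frac{k_1!\cdots k_j!}{(k_1+\dots+k_j+j-1)!}.\]
On the left are the moments of a positive measure on $[0,1]^j$. On the right are those of $\varrho\diff v_1\cdots\diff v_{j-1}$ on the simplex $\sum v_i=1$. So the measures converge weakly.

Fix $s\ge4$, and let $\chi$ be the indicator of the integers with no prime factor up to $x^{1/s}$. Integrate $\frac1{j!}\prod_i\one_{v_i>1/s}/v_i$ against these measures and sum over $2\le j\le s$. Multiples of $p^2$ with $p>W$ can be ignored, so
\begin{equation}\label{eq:composite}
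L\av\chi=L\av{\one_{\mathrm{prime}}}+\varrho\,b(s)+o(1),
\end{equation}
where the number $b(s)$ does not depend on $f$.

\emph{Step 4: sifting.} For every $B$ we have the Bombieri--Vinogradov estimate
\begin{equation}\label{eq:BV}
\sum_{q\le x^{1/4}}\Big|\sum_{n\le x-1}f(n)\Big(\one_{q\mid n+1}-\frac{\one_{(n,q)=1}}{\varphi(q)}\Big)\Big|\ll xL^{-B}.
\end{equation}
To see this, write $n=pm$ with $p$ the largest prime factor of $n$. The $n$ with $p\le e^{\sqrt L}$ or $p^2\mid n$ form a negligible proportion and may be dropped. Split $p$ into $O(L^{C+1})$ intervals $(D,D']$ with $D'\le D(1+L^{-C})$, on each of which $f(p)$ is constant. Replace the conditions on $m$ by $m\le x/D$ and the absence of prime factors above $D$. This affects $O(xL^{1-C})$ integers, which is acceptable for large $C$. If $D>x^{9/10}$, apply the Bombieri--Vinogradov theorem for each $m$. Otherwise apply its bilinear form \cite[Thm.~17.4]{IK}, the primes supplying the Siegel--Walfisz condition. This proves \eqref{eq:BV}.

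Now insert the weights of the fundamental lemma, of level $x^{1/4}$, treating the prime $2$ exactly. For $w=W$ and for $w=x^{1/s}$, \eqref{eq:BV} gives
\[\sum_{\substack{n\le x-1\\p\mid n+1\Rightarrow p>w}}f(n)=\bigl(1+O(e^{-1/(4v(w))})\bigr)\sum_{n\le x-1}f(n)\prod_{p\le w,\ p\nmid n}\Big(1-\frac1{p-1}\Big)+O(xL^{-B}).\]
Uniformly in $n\le x$, the factors with $W<p\le x^{1/s}$ have product $(1+o(1))se^{-\gamma}/(LV)$. Therefore $L\av\chi=\varrho se^{-\gamma}+O(se^{-s/4})+o(1)$. By \eqref{eq:composite},
\[L\av{\one_{\mathrm{prime}}}=\varrho\,\bigl(se^{-\gamma}-b(s)\bigr)+O(se^{-s/4})+o(1).\]
For $f=1$ we have $\varrho=1$, so the prime number theorem gives $se^{-\gamma}-b(s)=1+O(se^{-s/4})$. Letting $s\to\infty$, we conclude that $L\av{\one_{\mathrm{prime}}}\to\varrho$ for every $f$ under consideration. This is the lemma.

\section{Origin of the exceptional integers}\label{sec:example}
We prove Proposition~\ref{prop:example}. Let $c(\sigma)$ be the number of cycles of a permutation $\sigma$. The integers $z_0$ in Theorem~\ref{thm:theta} are the positive roots of
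\begin{equation}\label{eq:falling}
\sum_{\sigma\in S_J}\sgn(\sigma)z^{c(\sigma)}=z(z-1)\cdots(z-J+1).
\end{equation}
We shall perturb the uniform measure on integers whose large prime factors imitate the cycles of some $\sigma\in S_J$, in the direction of $\sgn(\sigma)$. A divisor up to $x^\theta$ leaves at least two of the $J$ points undetermined, so it cannot detect the sign.

\subsection{The construction}
Since $\theta<1-1/J$, we may fix $0<\eta<1/(2J)$ with $(J-1)(1/J-\eta)>\theta$. Let $\phi$ be smooth, positive on $(1/J-\eta,1/J+\eta)$ and zero elsewhere. Let $\phi_\ell$ be its $\ell$-fold additive convolution. Define $\beta_\ell(p)=v(p)\phi_\ell(v(p))$ on primes and $\beta_\ell=0$ elsewhere. For a permutation $\sigma$, let $\beta_\sigma$ be the Dirichlet convolution of the functions $\beta_{|\mathcal C|}$ over the cycles $\mathcal C$ of $\sigma$. For $\sigma\in S_\ell$, $1\le\ell\le J$, and every $B$, we have uniformly in $X>0$
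\begin{equation}\label{eq:pnt}
\sum_{n\le X}\beta_\sigma(n)=\int_{x^t\le X}\phi_\ell(t)x^t\diff t+O\bigl(X(\log x)^{-B}\bigr).
\end{equation}
For one cycle this is the prime number theorem. In general we replace the factors by their continuous approximations one at a time, using $\sum_p\beta_i(p)/p\ll1$ and $\int\phi_i\ll1$. Note that the main term depends only on $\ell$.

Let $G\sim N(0,1)$, $c_0=\EE\min\{G^2,1\}\in(0,1)$ and $\psi_0(t)=\min\{t^2,1\}-c_0$. Define
\[\psi(m)=\one_{x^{\eta/2}<m\le x^\eta}\,\psi_0\Big(\frac{\omega(m)-\lambda}{\sqrt\lambda}\Big),\qquad\beta=\sum_{\sigma\in S_J}\sgn(\sigma)\beta_\sigma,\qquad b=\psi*\beta.\]
The function $\beta$ is bounded, and is supported on integers with all prime factors above $x^\eta$. So $b$ is bounded, and we fix $\delta>0$ with $\delta|b|\le1$.

Put each $n\le x$ in $\mathcal A_x$ independently, with probability $(1+\delta b(n))/2$. Consider the sets $\{n\le x:d\mid n\}$ and $\{n\le x:\omega(n)=i\}$. By Hoeffding's inequality and a union bound, we may choose an outcome in which, for each such set $E$, the count $|\mathcal A_x\cap E|$ is within $|E|^{1/2}\log x$ of its mean. These deviations save a power of $x$ in every sum below. So we may work with the weights $1+\delta b(n)$ instead of $\mathcal A_x$.

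\subsection{The level}
Let $q=q_1\cdots q_s\le x^\theta$ be a product of $s\ge0$ distinct primes above $x^\eta$. In $\sum_{n\le X,\,q\mid n}\beta(n)$, the integers with some $q_i^2\mid n$ contribute $O(X/(qx^\eta))$. Up to such an error, the sum equals
\[\sum_{\mathcal C_1,\dots,\mathcal C_s}\prod_{i\le s}\bigl(\sgn(\mathcal C_i)\beta_{|\mathcal C_i|}(q_i)\bigr)\sum_{\sigma'}\sgn(\sigma')\sum_{n\le X/q}\beta_{\sigma'}(n).\]
Here the $\mathcal C_i$ are disjoint cycles in $\{1,\dots,J\}$, and $\sigma'$ permutes the $\ell$ remaining points. In a nonzero term $(J-\ell)(1/J-\eta)\le v(q)\le\theta$, which forces $\ell\ge2$. Then $\sum_{\sigma'}\sgn(\sigma')=0$, so the main terms in \eqref{eq:pnt} cancel, and the sum is $\ll(X/q)(\log x)^{-B}$.

Write a squarefree $d\le x^\theta$ as $d_0q$, where $d_0$ collects the primes up to $x^\eta$. Then
\[\sum_{n\le x,\ d\mid n}b(n)=\sum_{d_0\mid m}\psi(m)\sum_{n\le x/m,\ q\mid n}\beta(n)\ll\frac xd(\log x)^{1-B}.\]
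Thus $|\mathcal A_x|=x/2$ with negligible relative error, and $N$ has level $\theta$ with $g(p)=1/p$.

\subsection{The moments}
The main term of \eqref{eq:pnt} is $X(\log x)^{-1}\bigl(\phi_\ell(v(X))+O(1/\log x)\bigr)$, and repeated primes contribute $O(Xx^{-\eta})$. So for any function $\Phi$,
\begin{multline}\label{eq:Phi}
\frac1x\sum_{n\le x}b(n)\Phi(\omega(n))=\frac1{\log x}\sum_m\frac{\psi(m)\phi_J(1-v(m))}m\sum_{\sigma\in S_J}\sgn(\sigma)\Phi(\omega(m)+c(\sigma))\\
+O\Big(\frac1{(\log x)^2}\sum_{m\le x}\frac1m\max_{0\le i\le J}|\Phi(\omega(m)+i)|\Big).
\end{multline}
Put $I(z)=\int_{\eta/2}^\eta\phi_J(1-t)t^{z-1}\diff t$, which is positive for real $z$.

First take $\Phi(i)=z^i$ with $z\to z_0>1$. The $m$ with $|\omega(m)-\lambda|\le\sqrt\lambda$ contribute $O(z^{\lambda+\sqrt\lambda})=o((\log x)^{z-1})$, as $\log z_0<z_0-1$. For the other $m$ in $(x^{\eta/2},x^\eta]$ we have $\psi(m)=1-c_0$. By \eqref{eq:falling}, \eqref{eq:selberg} and partial summation,
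\[\frac{\sum_{n\le x}b(n)z^{\omega(n)}}{\sum_{n\le x}z^{\omega(n)}}\to(1-c_0)I(z_0)\,z_0(z_0-1)\cdots(z_0-J+1).\]
Together with \eqref{eq:far} for all integers, this gives the first assertion, with $C(z_0)=\delta(1-c_0)I(z_0)$.

Now take $\Phi(i)=(i-\lambda)^k$ with $k$ fixed and odd. At $z=1$ the polynomial \eqref{eq:falling} vanishes and has derivative $(-1)^J(J-2)!$. So the sum over $\sigma$ in \eqref{eq:Phi} is
\[(-1)^J(J-2)!\,k(\omega(m)-\lambda)^{k-1}+O\bigl(1+|\omega(m)-\lambda|^{k-2}\bigr),\]
with no error term when $k=1$. By the Erd\H{o}s--Kac theorem, the convergence of its moments and partial summation, \eqref{eq:Phi} equals
\[\Bigl((-1)^J(J-2)!\,k\,I(1)\,\EE\bigl[\psi_0(G)G^{k-1}\bigr]+o(1)\Bigr)\lambda^{(k-1)/2}.\]
For $k=1$ the expectation vanishes by the choice of $c_0$. For odd $k\ge3$ it equals $\EE[\psi_0(G)(G^{k-1}-c_0^{(k-1)/2})]$, which is positive because the two factors have the same sign. The moment over all integers is $m_k+o(\lambda^{(k-1)/2})$ by Propositions~\ref{prop:one} and \ref{prop:transfer}(c), and the second assertion follows.

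\end{document}
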